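\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
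\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\title[Deformed double current algebras and Calogero--Moser spaces]{Finite-dimensional modules for deformed double current algebras and Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional modules for the deformed double current algebra of a simple Lie algebra of rank at least three, at every non-zero parameter. Non-trivial modules exist only for $\fsl_n$, and only on two lines in the plane of parameters. There, the category of finite-dimensional modules is equivalent to the category of sheaves of finite length on the disjoint union of all Calogero--Moser spaces. We also show that every weight module with finite-dimensional weight spaces is itself finite-dimensional, so the classification covers these modules too.
\end{abstract}

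\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra. The Yangian of $\g$ deforms the enveloping algebra of the current algebra $\g[u]$, and its finite-dimensional simple modules were classified by Drinfeld \cite{Dr}. Guay \cite{G1,G2,G3} introduced a counterpart in two variables, the \emph{deformed double current algebra} $\D$, which deforms the enveloping algebra of the universal central extension of $\g[u,v]$. It has since appeared as the algebra of coefficients of the elliptic Casimir connection \cite{TY}, and in Costello's work on M2 branes \cite{Co}.

Before deformation there are many finite-dimensional modules, since any $\g$-module can be evaluated at any point of the plane. In this article we determine all finite-dimensional modules after deformation.

\subsection*{Schur--Weyl duality}
The algebra $\D=\D_{\lambda,\gamma}(\g)$ is defined in \cite{G2,GY} for $\g$ of rank at least three. It depends on a parameter $\lambda\in\C$ and, if $\g=\fsl_n$, on a second parameter $\gamma\in\C$. In the other types we set $\gamma=0$.

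For $\g=\fsl_n$, Guay \cite[Theorem 8.4]{G1}, \cite[Theorem 13.1]{G2} constructed a functor from modules for a rational Cherednik algebra $\sH_m$ of the symmetric group $\fS_m$ to $\D$-modules. It is a rational version of the toroidal Schur duality of Varagnolo and Vasserot \cite{VV}. When $m$ is small compared with $n$, he showed that it is an equivalence onto the integrable modules of level $m$. The algebra $\sH_m$ is finite over its centre precisely when $4\gamma=-n\lambda$, and Guay and Yang \cite{GY} showed that $\D$ has a large centre when $4\gamma=\pm n\lambda$. We call the parameter \emph{critical} if
\[
\g=\fsl_n \quad\text{and}\quad 4\gamma=\pm n\lambda\neq0 .
\]
These results leave open whether there are non-trivial finite-dimensional modules outside type $A$, and which modules there are in type $A$ beyond small level. As far as we know, a complete classification was not available for any $\g$ at any non-zero parameter.

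\subsection*{Harish-Chandra modules}
Our methods apply to a class of modules that is a priori much larger. A \emph{Harish-Chandra module} is a $\D$-module which is a direct sum of finite-dimensional weight spaces for a Cartan subalgebra $\h$ of $\g$. The current algebra $\g[u,v]$ has many infinite-dimensional simple modules of this kind, and they were classified by Lau \cite{La}. We call a $\D$-module \emph{trivial} if all the generators of $\D$ act on it by zero. Our first result is proved in \S\ref{sec:traces}.

\begin{maintheorem}\label{thmA}
Assume that $(\lambda,\gamma)$ is non-zero and not critical. Then, in any $\D$-module, each weight space of non-zero weight is either zero or infinite-dimensional. In particular, all Harish-Chandra modules, and hence all finite-dimensional modules, are trivial.
\end{maintheorem}

This covers every $\lambda\ne0$ in the types other than $A$. It also shows that, at these parameters, non-trivial monodromy of the elliptic Casimir connection can only be seen on infinite-dimensional weight spaces; see \S\ref{sec:casimir}.

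\subsection*{Calogero--Moser spaces}
For $m\ge1$, let $\CM_m$ be the variety of conjugacy classes of pairs $(x,y)$ of $m\times m$ matrices such that $[x,y]+1$ has rank one. Wilson \cite{Wi} showed that this \emph{Calogero--Moser space} is a smooth irreducible affine variety of dimension $2m$. Let $\CM_0$ be a point. Our second result, proved in \S\ref{sec:critical}, completes the classification.

\begin{maintheorem}\label{thmB}
Assume that $(\lambda,\gamma)$ is critical.
\begin{enumerate}
\item Every Harish-Chandra module is finite-dimensional.
\item The category of finite-dimensional $\D$-modules is equivalent to the category of coherent sheaves of finite length on $\bigsqcup_{m\ge0}\CM_m$.
\item The simple module $L(p)$ attached to $p\in\CM_m$ has dimension $n^m$. As an $\fsl_n$-module it is $(\C^n)^{\otimes m}$ if $4\gamma=-n\lambda$, and the dual of this if $4\gamma=n\lambda$.
\end{enumerate}
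\end{maintheorem}

By \cite{Wi}, the finite-dimensional simple modules are therefore labelled by the points of the adelic Grassmannian.

\subsection*{Highest weight algebras}
Both theorems rest on the observation that certain explicit elements of $U(\g)$ are sums of commutators in the centraliser of $\h$ in $\D$. Such elements have trace zero on every finite-dimensional weight space. At non-critical parameters this rules out all non-zero weights. At critical parameters it determines the character of the module.

To pass from characters to modules, we compute the algebra $\sA_m$ of operators on the highest weight space, for modules whose weights are among those of $(\C^n)^{\otimes m}$. Let $\be\in\C\fS_m$ be the averaging idempotent. The following is proved in \S\ref{sec:top}.

\begin{maintheorem}\label{thmC}
Let $\g=\fsl_n$ with $n\ge4$. For all $m\ge0$ and all $(\lambda,\gamma)$, the algebra $\sA_m$ is isomorphic to the spherical algebra $\be\sH_m\be$.
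\end{maintheorem}

\begin{remark*}
At $\lambda=\gamma=0$, Theorem \ref{thmC} is the description of the highest weight space of a global Weyl module due to Feigin and Loktev \cite{FL}; see also \cite{CFK}. We use their spanning argument, which goes back to Chari and Pressley \cite{CP} in one variable. A different link with spherical algebras, in which $m$ tends to infinity or is interpolated to complex values, is studied in \cite{Co,EKR,Ka}. Commutator computations related to those of \S\ref{sec:traces} are used in \cite{GY,TY} to construct central elements and inner derivations of $\D$.
\end{remark*}

\section{Deformed double current algebras}

This section fixes the presentation of $\D$ and rewrites its main relation in an invariant form. Throughout, $\g$ has rank at least three.

\subsection{Notation}
Let $\Delta\subset\h^*$ be the root system of $\g$, with positive roots $\Delta^+$ and Weyl group $W$. Let $(\cdot,\cdot)$ be the trace form if $\g=\fsl_n$, and the Killing form otherwise. Choose root vectors $X_\alpha$ with $(X_\alpha,X_{-\alpha})=1$. Then $H_\alpha:=[X_\alpha,X_{-\alpha}]$ satisfies $(H_\alpha,h)=\alpha(h)$ for $h\in\h$. For $\fsl_n$ we take $X_{\varepsilon_i-\varepsilon_j}$ to be the matrix unit $E_{ij}$.

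We write $\{x,y\}=xy+yx$ and $\kappa_\alpha=\{X_\alpha,X_{-\alpha}\}\in U(\g)$. Given dual bases $(e_s)$ and $(e^s)$ of $\g$, set
\[
B(X,Y)=\sum_s\big\{[X,e_s],[e^s,Y]\big\}\in U(\g),\qquad X,Y\in\g .
\]
For $h\in\h$ this reads
\begin{equation}\label{eq:Bh}
B(h,Y)=\sum_{\alpha\in\Delta}\alpha(h)\big\{X_\alpha,[X_{-\alpha},Y]\big\}.
\end{equation}
If $\g=\fsl_n$, let $X\circ Y\in\g$ be the traceless matrix $XY+YX-\frac2n(X,Y)I$. In the other types set $X\circ Y=0$. The map
\[
\Psi:\g\otimes\g\to U(\g),\qquad \Psi(X,Y)=\tfrac\lambda4B(X,Y)+\gamma\,X\circ Y,
\]
is symmetric and $\g$-equivariant.

\subsection{The algebra}

\begin{defn}\label{def:D}
The algebra $\D=\D_{\lambda,\gamma}(\g)$ is generated by elements $X$, $K(X)$, $Q(X)$, $P(X)$, depending linearly on $X\in\g$, subject to the following relations.
\begin{enumerate}
\item The assignments $X\mapsto X$, $X\otimes v\mapsto K(X)$ and $X\mapsto X$, $X\otimes u\mapsto Q(X)$ extend to homomorphisms $U(\g[v])\to\D$ and $U(\g[u])\to\D$.
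\item $[X,P(Y)]=P([X,Y])$ for all $X,Y\in\g$.
\item $[K(X_\alpha),Q(X_\beta)]=P([X_\alpha,X_\beta])+\Psi(X_\alpha,X_\beta)$ for all $\alpha,\beta\in\Delta$ with $\alpha+\beta\ne0$.
\end{enumerate}
\end{defn}

This is the presentation of \cite[Definition 2.2]{GY} and, for $\fsl_n$, of \cite{G2}. In those papers the contribution $-(\alpha,\beta)\{X_\alpha,X_\beta\}$ of $\h$ to $B(X_\alpha,X_\beta)$ is written separately, and the second parameter in type $A$ is $\gamma+\lambda/2$.

Since $\Psi$ is symmetric and $(-X^T)\circ(-Y^T)=(X\circ Y)^T$, the automorphism $X\mapsto-X^T$ of $\fsl_n$ induces an isomorphism
\begin{equation}\label{eq:flip}
\D_{\lambda,\gamma}(\fsl_n)\simeq\D_{\lambda,-\gamma}(\fsl_n).
\end{equation}

\subsection{The central element}
The element $Z$ below was constructed in \cite{GY}. We include a short proof, since we need the relation for all pairs $X,Y$.

\begin{lemma}[Guay--Yang]\label{lem:Z}
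There is a central element $Z\in\D$ such that
\begin{equation}\label{eq:rel}
[K(X),Q(Y)]=P([X,Y])+\Psi(X,Y)+(X,Y)Z\qquad\text{for all }X,Y\in\g .
\end{equation}
\end{lemma}

\begin{proof}
The map $X\otimes Y\mapsto[K(X),Q(Y)]-P([X,Y])-\Psi(X,Y)$ is $\g$-equivariant. Let $N\subset\g\otimes\g$ be its kernel and let $\theta$ be the highest root. Then $X_\theta\otimes X_\beta\in N$ for all $\beta\ne-\theta$. If $\alpha$ is simple, applying $X_\alpha$ to $X_\theta\otimes X_{-\alpha}$ gives $X_\theta\otimes H_\alpha\in N$. Hence
\[
X_\theta\otimes\g\subset N+\C\,X_\theta\otimes X_{-\theta}.
\]
The space $X_\theta\otimes\g$ generates $\g\otimes\g$ under the negative root vectors. So all weights of $(\g\otimes\g)/N$ are at most $0$, and this module is trivial. This proves \eqref{eq:rel} for some element $Z$ commuting with $\g$.

For $a,h\in\h$, equations \eqref{eq:Bh} and \eqref{eq:rel} give
\begin{equation}\label{eq:cartan}
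[K(a),Q(h)]=\frac\lambda2\sum_{\alpha\in\Delta^+}\alpha(a)\alpha(h)\kappa_\alpha+\gamma\,a\circ h+(a,h)Z .
\end{equation}
Apply $\ad K(b)$, where $b\in\h$. The left hand side becomes symmetric in $a$ and $b$, because $K(a)$ and $K(b)$ commute. So does the sum, because $[K(b),\kappa_\alpha]$ is $\alpha(b)$ times an element independent of $b$. The element $a\circ h\in\h$ commutes with $K(b)$. Therefore
\[
(a,h)[K(b),Z]=(b,h)[K(a),Z].
\]
Given $b$, choose $a$ and $h$ with $(b,h)=0$ and $(a,h)=1$. We see that $Z$ commutes with $K(\h)$, and hence with $K(\g)$. The same argument applies to $Q(\g)$. Finally, $\g$, $K(\g)$ and $Q(\g)$ generate $\D$, since $2P([X,Y])=[K(X),Q(Y)]-[K(Y),Q(X)]$.
\end{proof}

\subsection{The classical limit}
Let $R=\C[u,v]$. The universal central extension of $\g\otimes R$ is $\widehat\g=(\g\otimes R)\oplus\Omega^1_R/dR$, where the second summand is central and
\[
[X\otimes f,Y\otimes g]=[X,Y]\otimes fg+(X,Y)\,\overline{g\,df}.
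\]
We grade it by $\deg u=\deg v=1$. The next result is proved in \cite[\S12]{G2}; see also \cite[\S2]{GY}. It is used only in \S\ref{sec:top}.

\begin{theorem}[Guay]\label{thm:classical}
Let $\g=\fsl_n$ with $n\ge4$. There is an isomorphism $\D_{0,0}(\g)\simeq U(\widehat\g)$ which is the identity on $\g$ and sends $K(X)$ to $X\otimes v$ and $Q(X)$ to $X\otimes u$.
\end{theorem}

Filter $\D$ by putting $\g$ in degree $0$, the elements $K(X)$ and $Q(X)$ in degree $1$, and $P(X)$ in degree $2$. The values of $\Psi$ have degree $0$. So for $\g=\fsl_n$, Theorem \ref{thm:classical} gives a surjection of graded algebras $U(\widehat\g)\twoheadrightarrow\gr\D$.

\section{The Schur--Weyl functor}

In this section $\g=\fsl_n$. We recall Guay's construction of $\D$-modules, and check that it works for every $m$ in our normalisation.

\subsection{Rational Cherednik algebras}
Set $t=2\gamma+n\lambda/2$, and let $s_{ij}\in\fS_m$ be the transposition of $i$ and $j$. The algebra $\sH_m$ is the quotient of $\C\langle x_1,\dots,x_m,y_1,\dots,y_m\rangle\rtimes\fS_m$ by the relations
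\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=-\lambda s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=t+\lambda\sum_{j\ne i}s_{ij}.
\]
In particular $\sH_0=\C$. We filter $\sH_m$ by putting $\fS_m$ in degree $0$ and the $x_i,y_i$ in degree $1$. Write $\C[\mathbf x,\mathbf y]$ for the polynomial ring in these $2m$ variables. We need the following results of \cite{EG}.

\begin{theorem}[Etingof--Ginzburg]\label{thm:EG}\leavevmode
\begin{enumerate}
\item We have $\gr\sH_m=\C[\mathbf x,\mathbf y]\rtimes\fS_m$. Hence $\gr(\sH_m\be)=\C[\mathbf x,\mathbf y]$ and $\gr(\be\sH_m\be)=\C[\mathbf x,\mathbf y]^{\fS_m}$.
\item If $t=0$ and $\lambda\ne0$, then $\be\sH_m\be\simeq\C[\CM_m]$, and $M\mapsto\be M$ is an equivalence from finite-dimensional $\sH_m$-modules to finite-dimensional $\be\sH_m\be$-modules.
\end{enumerate}
\end{theorem}

\subsection{The functor}
For an $n\times n$ matrix $X$, let $X_i$ denote $X$ acting on the $i$-th factor of $(\C^n)^{\otimes m}$. For an $\sH_m$-module $M$, set
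\[
F(M)=\big(M\otimes(\C^n)^{\otimes m}\big)^{\fS_m}.
\]

\begin{prop}[Guay]\label{prop:SW}
The action of $\g$ on $F(M)$ extends to $\D$ by
\[
K(X)=\sum_iy_i\otimes X_i,\qquad Q(X)=\sum_ix_i\otimes X_i,\qquad P(X)=\frac12\sum_i\{x_i,y_i\}\otimes X_i .
\]
The element $Z$ acts by the scalar $m(2\gamma/n-\lambda/2)$.
\end{prop}

\begin{proof}
The operators commute with $\fS_m$, and they clearly satisfy relations (1) and (2) of Definition \ref{def:D}. Let $\sigma_{ij}$ be the flip of the factors $i$ and $j$ of $(\C^n)^{\otimes m}$. For $X,Y\in\g$ put
\[
G_1=\sum_i(XY+YX)_i,\qquad G_2=\sum_{i\ne j}\big((XY+YX)_i-2X_iY_j\big)\sigma_{ij}.
\]
On an invariant vector, $s_{ij}\otimes1$ acts as $1\otimes\sigma_{ij}$. The relations of $\sH_m$ therefore give, on $F(M)$,
\begin{align*}
[K(X),Q(Y)]-P([X,Y])&=\sum_{i\ne j}[y_i,x_j]\otimes X_iY_j+\frac12\sum_i[y_i,x_i]\otimes(XY+YX)_i\\
&=\frac t2G_1+\frac\lambda2G_2 .
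\end{align*}

To compute $B(X,Y)$ we may use dual bases of $\mathfrak{gl}_n$, for which $\sum_s e_s\otimes e^s$ is the flip and $\sum_se_sAe^s=\tr(A)I$. On $\C^n$ the element $B(X,Y)$ then acts by $n(XY+YX)+2(X,Y)I$. For $i\ne j$ we have
\[
\sum_s[X,e_s]_i[e^s,Y]_j=\big[[X_i,\sigma_{ij}],Y_j\big]=\big((XY)_i+(YX)_j-X_iY_j-X_jY_i\big)\sigma_{ij}.
\]
Hence $B(X,Y)$ acts on $(\C^n)^{\otimes m}$ by $nG_1+2m(X,Y)+2G_2$, and
\[
\frac t2G_1+\frac\lambda2G_2=\frac\lambda4B(X,Y)+\gamma G_1-\frac{m\lambda}2(X,Y).
\]
Since $X\circ Y\in\g$ acts by $G_1-\frac{2m}n(X,Y)$, we obtain \eqref{eq:rel} with the stated value of $Z$.
\end{proof}

\section{Traces on weight spaces}\label{sec:traces}

We return to an arbitrary $\g$. We first produce two families of commutators, and then combine them, separately for $\gamma=0$ and for type $A$.

\subsection{Commutators}
Write $\D=\bigoplus_\nu\D_\nu$ for the weight decomposition under $\ad\h$. The subalgebra $\D_0$ acts on each weight space of each $\D$-module. For $x,y\in\D_0$ we write $x\equiv y$ if $x-y$ is a sum of commutators of elements of $\D_0$. In that case $x$ and $y$ have the same trace on every finite-dimensional weight space.

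\begin{lemma}\label{lem:comm}\leavevmode
\begin{enumerate}
\item For $a\in\h$ we have $\frac\lambda2\sum_{\alpha\in\Delta^+}\alpha(a)^2\kappa_\alpha+\gamma\,a\circ a+(a,a)Z\equiv0$.
\item If $\alpha\in\Delta$ and $h\in\h$ satisfy $\alpha(h)=0$, then $\{\Psi(h,X_\alpha),X_{-\alpha}\}\equiv0$.
\item If $h\equiv0$ for one non-zero $h\in\h$, then $h\equiv0$ for all $h\in\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:cartan} with $h=a$. In part (2), the element $K(h)$ commutes with $X_{-\alpha}$, and $[K(h),Q(X_\alpha)]=\Psi(h,X_\alpha)$ by \eqref{eq:rel}. Thus
\[
\{\Psi(h,X_\alpha),X_{-\alpha}\}=\big[K(h),\{Q(X_\alpha),X_{-\alpha}\}\big].
\]
For part (3), the derivations $\ad X_\alpha$ of $\D$ are locally nilpotent. So each element of $W$ lifts to an automorphism of $\D$ preserving $\D_0$. The subspace $\{h\in\h\mid h\equiv0\}$ is therefore stable under $W$, which acts irreducibly on $\h$.
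\end{proof}

We will combine these with the following identity, valid in any associative algebra:
\begin{equation}\label{eq:assoc}
\{\{x,y\},z\}-\{\{y,z\},x\}=[y,[x,z]].
\end{equation}

\subsection{The case $\gamma=0$}

\begin{prop}\label{prop:general}
If $\gamma=0$ and $\lambda\ne0$, then $h\equiv0$ for all $h\in\h$.
\end{prop}

\begin{proof}
Call an ordered triple $(\alpha,\beta,\delta)$ of roots a \emph{triangle} if $\alpha+\beta+\delta=0$. Fix adjacent simple roots $\alpha_1,\alpha_2$ and let $a=H_{\alpha_1}$ and $b=H_{\alpha_2}$. For a triangle $\tau=(\alpha,\beta,\delta)$ put
\[
N_\tau=([X_\alpha,X_\beta],X_\delta),\qquad \omega_\tau=\alpha(a)\beta(b)-\beta(a)\alpha(b),\qquad \Theta_{\alpha\beta\delta}=\{\{X_\alpha,X_\beta\},X_\delta\}.
\]
Both $N_\tau$ and $\omega_\tau$ are alternating in $(\alpha,\beta,\delta)$, and $[X_\alpha,X_\beta]=N_\tau X_{-\delta}$. The number $\omega_\tau$ is real, and it is non-zero for $\tau=(\alpha_1,\alpha_2,-\alpha_1-\alpha_2)$. The product $N_\tau N_{-\tau}$ does not depend on the choice of root vectors. It is negative, because in a Weyl basis $N_\tau$ is real and $N_{-\tau}=-N_\tau$; see \cite[Chapter III, Theorem 5.5]{He}.

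For $\delta\in\Delta$ let $h_\delta=\delta(b)a-\delta(a)b$, so that $\delta(h_\delta)=0$. By Lemma \ref{lem:comm}(2),
\[
r:=\sum_{\delta\in\Delta}\delta(a)\{B(h_\delta,X_{-\delta}),X_\delta\}\equiv0 .
\]
We claim that $r$ is a non-zero element of $\h$.

Expand $B(h_\delta,X_{-\delta})$ by \eqref{eq:Bh}. The term $\alpha=-\delta$ vanishes, so only those $\alpha$ that belong to a triangle $\tau=(\alpha,\beta,\delta)$ contribute. For them, $\alpha(h_\delta)=-\omega_\tau$ and $[X_{-\alpha},X_{-\delta}]=-N_{-\tau}X_\beta$. Averaging over cyclic permutations of $\tau$, we get
\[
r=\sum_\tau\omega_\tau N_{-\tau}\,\delta(a)\Theta_{\alpha\beta\delta}
=\frac13\sum_\tau\omega_\tau N_{-\tau}\big(\delta(a)\Theta_{\alpha\beta\delta}+\alpha(a)\Theta_{\beta\delta\alpha}+\beta(a)\Theta_{\delta\alpha\beta}\big).
\]
By \eqref{eq:assoc},
\begin{align*}
\Theta_{\alpha\beta\delta}-\Theta_{\beta\delta\alpha}&=[X_\beta,[X_\alpha,X_\delta]]=-N_\tau H_\beta,\\
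\Theta_{\alpha\beta\delta}-\Theta_{\delta\alpha\beta}&=[X_\alpha,[X_\beta,X_\delta]]=N_\tau H_\alpha .
\end{align*}
Since $\delta(a)=-\alpha(a)-\beta(a)$, the cubic terms cancel and
\[
r=\frac13\sum_\tau\omega_\tau N_\tau N_{-\tau}\big(\alpha(a)H_\beta-\beta(a)H_\alpha\big)\in\h .
\]
Finally, $(r,b)=\frac13\sum_\tau N_\tau N_{-\tau}\,\omega_\tau^2<0$, so $r\ne0$. The proposition follows from Lemma \ref{lem:comm}(3).
\end{proof}

\subsection{Type $A$}
Let $\g=\fsl_n$. Put $\eta_i=E_{ii}-\frac1nI\in\h$ and $\kappa_{ij}=\{E_{ij},E_{ji}\}\in U(\g)$. From now on, products of elements of $\g$ are always taken in $U(\g)$.

\begin{prop}\label{prop:typeA}\leavevmode
\begin{enumerate}
\item If $16\gamma^2\ne n^2\lambda^2$, then $h\equiv0$ for all $h\in\h$.
\item If $4\gamma=-n\lambda\ne0$, then $E_{ij}E_{ji}\equiv\eta_i-\frac1{n\lambda}Z$ for all $i\ne j$.
\end{enumerate}
\end{prop}

\begin{proof}
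Set $c_1=\lambda/2$ and $c_2=2\gamma/n$. For $a=\mathrm{diag}(a_1,\dots,a_n)\in\h$ we have $\sum_j(a_i-a_j)^2=na_i^2+(a,a)$. Since $\sum_i\eta_i=0$, it follows that
\[
a\circ a=2\sum_ia_i^2\eta_i=\frac2n\sum_{i<j}(a_i-a_j)^2(\eta_i+\eta_j),\qquad (a,a)=\frac1n\sum_{i<j}(a_i-a_j)^2 .
\]
The quadratic forms $(a_i-a_j)^2$, $i<j$, are linearly independent on $\h$. So Lemma \ref{lem:comm}(1) gives
\begin{equation}\label{eq:quad}
c_1\kappa_{ij}+c_2(\eta_i+\eta_j)+\tfrac1nZ\equiv0\qquad(i\ne j).
\end{equation}
Part (2) is the case $c_2=-c_1\neq0$ of this, because $2E_{ij}E_{ji}=\kappa_{ij}+\eta_i-\eta_j$.

Now let $i,j,k$ be distinct. By \eqref{eq:Bh} we have $B(\eta_k,E_{ij})=-2\{E_{ik},E_{kj}\}$, and also $\eta_k\circ E_{ij}=-\frac2nE_{ij}$. Lemma \ref{lem:comm}(2) gives the first of the relations
\[
c_1\{\{E_{ik},E_{kj}\},E_{ji}\}+c_2\kappa_{ij}\equiv0,\qquad c_1\{\{E_{kj},E_{ji}\},E_{ik}\}+c_2\kappa_{ik}\equiv0,
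\]
and the second follows by permuting the indices. Subtract them, using \eqref{eq:assoc} and $[E_{kj},[E_{ik},E_{ji}]]=\eta_j-\eta_k$. Subtract also two instances of \eqref{eq:quad}. The results are
\[
c_1(\eta_j-\eta_k)+c_2(\kappa_{ij}-\kappa_{ik})\equiv0,\qquad c_2(\eta_j-\eta_k)+c_1(\kappa_{ij}-\kappa_{ik})\equiv0 .
\]
Hence $(c_1^2-c_2^2)(\eta_j-\eta_k)\equiv0$, which proves part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Propositions \ref{prop:general} and \ref{prop:typeA}(1), we have $h\equiv0$ for all $h\in\h$. If $V_\nu$ is a finite-dimensional weight space of a $\D$-module, then $\nu(h)\dim V_\nu=\tr(h\mid V_\nu)=0$ for all $h$. Thus $\nu=0$ or $V_\nu=0$.

It follows that $\h$ acts by zero on any Harish-Chandra module. So does $\g$, as it is simple. The elements $K(X)$, $Q(X)$ and $P(X)$ lie in $[\g,\D]$, so they act by zero as well.
\end{proof}

\begin{remark}
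The proofs of Lemma \ref{lem:Z} and Theorem \ref{thmA} only use that $\g$ has rank at least two. In types $A_2$, $B_2$ and $G_2$, where further relations are expected in the definition of $\D$ \cite{GY}, Theorem \ref{thmA} therefore holds for any quotient of the algebra in Definition \ref{def:D}.
\end{remark}

\subsection{The elliptic Casimir connection}\label{sec:casimir}
Toledano Laredo and Yang \cite{TY} constructed a flat connection whose coefficients are built from $K(\h)$, $Q(\h)$, $Z$ and the $\kappa_\alpha$. They conjectured that its monodromy is given by the quantum Weyl group operators of the quantum toroidal algebra. The rational and trigonometric versions of this connection are studied on weight spaces of finite-dimensional modules. Away from the critical parameters, the elliptic connection is trivial on every finite-dimensional weight space of an integrable module:

\begin{cor}
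Assume that $(\lambda,\gamma)$ is non-zero and not critical. Let $V$ be a $\D$-module on which $\g$ acts locally finitely. Then every finite-dimensional weight space of $V$ is a trivial $\D$-submodule.
\end{cor}

\begin{proof}
By Theorem \ref{thmA} we need only consider $V_0$. For each root $\alpha$ the map $X_{-\alpha}:V_\alpha\to V_0$ is injective. So if $V_0$ is finite-dimensional, then $V_\alpha=0$, again by Theorem \ref{thmA}. Thus $V_0$ is killed by all $X_\alpha$, $K(X_\alpha)$, $Q(X_\alpha)$ and $P(X_\alpha)$, and hence by all their commutators.
\end{proof}

\section{The highest weight algebra}\label{sec:top}

In this section $\g=\fsl_n$ and the parameter is arbitrary. We bound the size of $\sA_m$ from above using the classical limit, and from below using the Schur--Weyl functor.

\subsection{Definition}
Fix $m\in\N=\{0,1,2,\dots\}$. Let
\[
\Pi_m=\Big\{\sum_i\nu_i\varepsilon_i\ \Big|\ \nu_i\in\N,\ \sum_i\nu_i=m\Big\}\subset\h^*
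\]
be the set of weights of $(\C^n)^{\otimes m}$, and let $\mu=m\varepsilon_1$ be the highest one. Let $J$ be the left ideal of $\D$ generated by the elements $h-\mu(h)$, for $h\in\h$, and by all $\D_\nu$ with $\mu+\nu\notin\Pi_m$. The module $\mathcal W=\D/J$ is generated by a vector $w$ of weight $\mu$, and its weights lie in $\Pi_m$. The intersection
\[
J\cap\D_0=\sum_{h\in\h}\D_0\,(h-\mu(h))+\sum_{\mu+\nu\notin\Pi_m}\D_{-\nu}\D_\nu
\]
is a two-sided ideal of $\D_0$.

\begin{defn}
The \emph{highest weight algebra} is $\sA_m=\D_0/(J\cap\D_0)=\mathcal W_\mu$.
\end{defn}

If $V$ is a weight module for $\D$ with weights in $\Pi_m$, then $\D_0$ acts on $V_\mu$ through $\sA_m$.

\subsection{An upper bound}
Give $\mathcal W$ the quotient filtration. Then $\gr\mathcal W$ is a graded $\widehat\g$-module generated by the class $\bar w$ of $w$. Its weights lie in $\Pi_m$, and its $\mu$-weight space is $\gr\sA_m$. For $f\in R$ write $H(f)=(E_{11}-E_{22})\otimes f\in\widehat\g$.

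\begin{lemma}\label{lem:bound}
The space $\gr\sA_m$ is spanned by the vectors $H(f_1)\cdots H(f_k)\bar w$, where $k\le m$ and the $f_i$ are monomials of positive degree. Consequently,
\[
\dim(\gr\sA_m)_d\le\dim\C[\mathbf x,\mathbf y]^{\fS_m}_d\qquad\text{for all }d.
\]
\end{lemma}

\begin{proof}
Let $i\ge2$. The weights $\mu\pm(\varepsilon_i-\varepsilon_{i+1})$ do not lie in $\Pi_m$. So $\gr\sA_m$ is killed by
\[
[E_{i,i+1}\otimes f,\ E_{i+1,i}\otimes g]=(E_{ii}-E_{i+1,i+1})\otimes fg+\overline{g\,df}
\]
for all $f,g\in R$. Taking $f=1$, we see that $(E_{ii}-E_{i+1,i+1})\otimes R$ kills $\gr\sA_m$. Then so does $\Omega^1_R/dR$. As this subspace is central, it kills all of $\gr\mathcal W$, which is thus a $\g\otimes R$-module.

For $\alpha\in\Delta^+$ we have $(X_\alpha\otimes R)\bar w=0$. By the PBW theorem for $\g\otimes R$, an element of $U(\g\otimes R)$ of weight zero and of length at most $k$ therefore sends $\bar w$ to a linear combination of vectors $H(f_1)\cdots H(f_l)\bar w$ with $l\le k$. We may take the $f_i$ to be monomials of positive degree, since $H(1)$ acts on $\gr\sA_m$ by the scalar $m$.

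Now take $k=m+1$ and let $\xi=(E_{21}\otimes f_1)\cdots(E_{21}\otimes f_k)$. Since $\mu-k(\varepsilon_1-\varepsilon_2)\notin\Pi_m$, we have $\xi\bar w=0$. Therefore
\[
\big((\ad E_{12})^k\xi\big)\bar w=E_{12}^k\,\xi\bar w=0 .
\]
Expand $(\ad E_{12})^k\xi$ by the Leibniz rule. The terms in which every factor is differentiated once add up to $k!\,H(f_1)\cdots H(f_k)$. Any other non-zero term has a factor in $E_{12}\otimes R$. Moving this factor to the right, where it kills $\bar w$, leaves elements of weight zero and length less than $k$. Hence $H(f_1)\cdots H(f_{m+1})\bar w$ is a combination of shorter products. As the $H(f)$ commute, the first claim follows by induction.

The vector $H(f_1)\cdots H(f_k)\bar w$ is homogeneous, and depends only on the multiset $\{f_1,\dots,f_k\}$. Multisets of at most $m$ monomials of positive degree, with total degree $d$, correspond bijectively to $\fS_m$-orbits of monomials of degree $d$ in $\C[\mathbf x,\mathbf y]$. This gives the inequality.
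\end{proof}

\subsection{Comparison with the spherical algebra}
Let $v_1\in\C^n$ be the first basis vector. For any $\sH_m$-module $M$, the weights of $F(M)$ lie in $\Pi_m$, and we identify $F(M)_\mu=\be M\otimes v_1^{\otimes m}$ with $\be M$.

In particular, $\sA_m$ acts on $F(\sH_m\be)_\mu=\be\sH_m\be$, and this action commutes with right multiplication. It is thus given by an algebra homomorphism
\[
\varphi:\sA_m\longrightarrow\be\sH_m\be .
\]
Every element of $\be M$ is the image of $\be$ under a homomorphism $\sH_m\be\to M$. By functoriality, $\sA_m$ acts on $F(M)_\mu=\be M$ through $\varphi$, for all $M$.

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that $\varphi$ is an isomorphism. It is the $\mu$-component of the map of filtered $\D$-modules
\[
\mathcal W\to F(\sH_m\be),\qquad w\mapsto\be\otimes v_1^{\otimes m}.
\]
By Theorem \ref{thm:EG}(1), we have $\gr F(\sH_m\be)=(\C[\mathbf x,\mathbf y]\otimes(\C^n)^{\otimes m})^{\fS_m}$. On this space $X\otimes f\in\widehat\g$ acts by $\sum_if(x_i,y_i)\otimes X_i$. Indeed, this formula defines an action of $\widehat\g$ with trivial action of the centre, and it agrees with Proposition \ref{prop:SW} on the generators $X$, $X\otimes u$ and $X\otimes v$. Therefore
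\[
(\gr\varphi)\big(H(f_1)\cdots H(f_k)\bar w\big)=\prod_{l=1}^k\ \sum_{i=1}^mf_l(x_i,y_i).
\]
By a theorem of Weyl \cite[Chapter II]{We}, the power sums $\sum_if(x_i,y_i)$ generate $\C[\mathbf x,\mathbf y]^{\fS_m}$. So $\gr\varphi$ is surjective. By Lemma \ref{lem:bound} it is bijective, and hence so is $\varphi$.
\end{proof}

\section{Critical parameters}\label{sec:critical}

It remains to prove Theorem \ref{thmB}. The isomorphism \eqref{eq:flip} exchanges the two critical lines, and twists each finite-dimensional $\fsl_n$-module into its dual. So we assume from now on that
\[
\g=\fsl_n\qquad\text{and}\qquad4\gamma=-n\lambda\ne0 .
\]
Then $t=0$, and $Z$ acts on $F(M)$ by $-m\lambda$ for every $\sH_m$-module $M$.

\subsection{Characters}
For $m\in\C$, let $\cC_m$ be the category of Harish-Chandra modules on which $Z+m\lambda$ acts locally nilpotently. It is closed under submodules, quotients and finite direct sums. Since $Z$ is central and preserves each weight space, every Harish-Chandra module decomposes canonically as
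\[
V=\bigoplus_{m\in\C}V^{(m)},\qquad V^{(m)}\in\cC_m .
\]

\begin{prop}\label{prop:char}
Let $V$ be a non-zero object of $\cC_m$. Then $m\in\N$, and as an $\fsl_n$-module $V$ is a direct sum of $\dim V_{m\varepsilon_1}$ copies of $(\C^n)^{\otimes m}$.
\end{prop}

\begin{proof}
Write each weight uniquely as $\nu=\sum_i\nu_i\varepsilon_i$ with $\nu_i\in\C$ and $\sum_i\nu_i=m$, and put $d(\nu)=\dim V_\nu$. Then $\nu(\eta_i)=\nu_i-m/n$, so Proposition \ref{prop:typeA}(2) says that
\[
\tr(E_{ij}E_{ji}\mid V_\nu)=\nu_i\,d(\nu)\qquad(i\ne j).
\]
The operators $E_{ji}$ and $E_{ij}$ map $V_\nu$ and $V_{\nu-\varepsilon_i+\varepsilon_j}$ to each other, and their two composites have the same trace. Hence
\begin{equation}\label{eq:rec}
\nu_i\,d(\nu)=(\nu_j+1)\,d(\nu-\varepsilon_i+\varepsilon_j).
\end{equation}

Suppose that $d(\nu)\ne0$ and $\nu_i\notin\N$. Choose $j\ne i$ and put $d_k=d(\nu-k\varepsilon_i+k\varepsilon_j)$ for $k\in\N$. Then $(\nu_i-k)d_k=(\nu_j+k+1)d_{k+1}$. By induction both sides are non-zero for all $k$, and
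\[
\frac{d_{k+1}}{d_k}=\frac{\nu_i-k}{\nu_j+k+1}\longrightarrow-1\qquad(k\to\infty).
\]
This is impossible, since the $d_k$ are positive. Thus $m\in\N$ and all weights of $V$ lie in $\Pi_m$. In particular, $V$ is finite-dimensional.

Equation \eqref{eq:rec} now shows that $\nu_1!\cdots\nu_n!\,d(\nu)$ is constant on $\Pi_m$. Therefore
\[
d(\nu)=\frac{m!}{\nu_1!\cdots\nu_n!}\,d(m\varepsilon_1),
\]
and $V$ has the character of $d(m\varepsilon_1)$ copies of $(\C^n)^{\otimes m}$.
\end{proof}

\subsection{The equivalence}
Let $m\in\N$ and $\mu=m\varepsilon_1$. By Proposition \ref{prop:char}, the weight space $V_\mu$ of any $V\in\cC_m$ is a finite-dimensional $\sA_m$-module.

\begin{theorem}\label{thm:equiv}
The functor $V\mapsto V_\mu$ is an equivalence from $\cC_m$ to the category of finite-dimensional $\sA_m$-modules. The functor $F$ is an equivalence from the category of finite-dimensional $\sH_m$-modules to $\cC_m$.
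\end{theorem}

\begin{proof}
The functor $V\mapsto V_\mu$ is exact, and by Proposition \ref{prop:char} it kills no non-zero object. So it is faithful and reflects isomorphisms.

To see that it is full, let $V,V'\in\cC_m$ and let $\psi:V_\mu\to V'_\mu$ be $\sA_m$-linear. The graph $\Gamma\subset(V\oplus V')_\mu$ of $\psi$ is stable under $\D_0$. Hence the submodule $U=\D\Gamma$ of $V\oplus V'$ satisfies $U_\mu=\D_0\Gamma=\Gamma$. The projection $U\to V$ is an isomorphism on $\mu$-weight spaces, so it is an isomorphism. Its inverse, followed by the projection $U\to V'$, is a $\D$-linear map extending $\psi$.

If $M$ is a finite-dimensional $\sH_m$-module, then $F(M)\in\cC_m$ and $F(M)_\mu=\be M$, with $\sA_m$ acting through $\varphi$. By Theorems \ref{thmC} and \ref{thm:EG}(2), the composite $M\mapsto F(M)_\mu$ is an equivalence onto the finite-dimensional $\sA_m$-modules. In particular $V\mapsto V_\mu$ is essentially surjective. It is therefore an equivalence, and then so is $F$.
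\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $V$ be a Harish-Chandra module. By Proposition \ref{prop:char}, each $V^{(m)}$ is finite-dimensional. If it is non-zero, it has the weight $\varepsilon_1+\dots+\varepsilon_k$, where $0\le k<n$ is the residue of $m$ modulo $n$. These $n$ weight spaces of $V$ are finite-dimensional, so only finitely many $V^{(m)}$ are non-zero. This proves part (1), and shows that the category of finite-dimensional $\D$-modules is $\bigoplus_{m\in\N}\cC_m$.

By Theorems \ref{thmC} and \ref{thm:EG}(2) we have $\sA_m\simeq\C[\CM_m]$, so part (2) follows from Theorem \ref{thm:equiv}. The simple module $L(p)$ corresponds to the residue field at $p$. Thus $\dim L(p)_\mu=1$, and part (3) follows from Proposition \ref{prop:char}.
\end{proof}

Since $\CM_m$ is smooth of dimension $2m$, the equivalence also determines the extensions between simple modules.

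\begin{cor}
If $p\ne p'$, then $\Ext^1_\D(L(p),L(p'))=0$. For $p\in\CM_m$, the space $\Ext^1_\D(L(p),L(p))$ is isomorphic to the tangent space $T_p\CM_m$, and has dimension $2m$.
\end{cor}

\end{document}
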